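\documentclass[12pt, a4paper]{amsart}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\title[Caprace's sixteen-relator group]{An elementary proof of Caprace's theorem\\ on a sixteen-relator Kazhdan group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof that Caprace's sixteen-relator group is infinite, hyperbolic and Kazhdan, and is a cocompact lattice in a Fuchsian building of type $(3,4,4)$. Property~(T) is read off from the presentation: an averaging operator $T$ satisfies $(1-T)(5-7T)\geq 0$ in every unitary representation. The building is written down as a complex of cosets, with the help of an obvious finite quotient.
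\end{abstract}
\maketitle

\section{A Kazhdan group with sixteen relators}

\begin{flushright}
\itshape\small
Ajoutez quelquefois, et souvent effacez.\upshape\\
\smallskip
Nicolas Boileau, \emph{L'Art po\'etique}, 1674
\end{flushright}

\bigskip

The classical infinite hyperbolic groups with property~(T) are the cocompact lattices in $\mathrm{Sp}(n,1)$, $n\geq 2$, and in $F_4^{-20}$. Examples with explicit presentations came later, from actions on polygonal complexes, in the work of Ballmann--\'Swi\k{a}tkowski \cite{BaSw} and Bourdon \cite{Bourdon}. In answer to a question of C.~Dru\c{t}u, P.-E.~Caprace found the short presentation below, which has sixteen relators once $z$ is eliminated.

\begin{thm}[Caprace \cite{Cap}]\label{thm:main}
Let
\begin{align*}
E = \langle x, y, z, t, r \mid {} & x^7, y^7, [x, y]z^{-1}, [x, z], [y, z], \\
& t^2, r^{73}, trtr, \\
& [x^{2}yz^{-1}, t], [xyz^3, tr], [x^{3}yz^{2}, tr^{17}], \\
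& [x, tr^{-34}], [y, tr^{-32}],  [z, tr^{-29}], \\
& [x^{-2}yz, tr^{-25}], [x^{-1}yz^{-3}, tr^{-19}], [x^{-3}yz^{-2}, tr^{-11}] \rangle.
\end{align*}
Then $E$ is infinite, Gromov hyperbolic, and has property~(T). It has a faithful, proper and cocompact action, which does not preserve types, on a thick Fuchsian building of type $(3,4,4)$. Hence, by \cite{Xie}, it is quasi-isometrically rigid.
\end{thm}

The proof in \cite{Cap} (I refer throughout to the arXiv version) combines four substantial results: the developability of non-positively curved complexes of groups \cite[II.12.28]{BH}, Tits' local characterization of buildings \cite{Tits}, the eigenvalues of finite generalized polygons \cite{FH}, and Oppenheim's criterion for property~(T) \cite{Opp}. The last of these could be replaced by the criterion ``$\lambda_1>1/2$'' of \cite{Zuk, BaSw}. Either way, one must construct the complex first, and then reach property~(T) through the vanishing of cohomology. Other hyperbolic Kazhdan groups, with shorter presentations, were later obtained in \cite{CCKW} from the criterion of \cite{EJ}. I know of no other proof of Theorem~\ref{thm:main}.

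The proof given here uses none of those results. Let $H=\langle x,y,z\rangle$ and $D=\langle t,r\rangle$ be the groups presented by the first and the second line of relators. Write the other nine relators, in order, as $[u_i,s_i]$ with $u_i\in H$ and $s_i\in D$, and put $U_i=\langle u_i\rangle$. Thus $E$ is obtained from $H*D$ by making $s_i$ commute with $U_i$ for $i=1,\dots,9$. The argument runs as follows.

\begin{itemize}
\item We make one count in $D$ and one in $H$. Each count yields both a generalized polygon and an inequality for unitary representations (Propositions~\ref{prop:D} and~\ref{prop:H}).

\item If a vector $\xi$ is fixed by $H$, then $s_i\xi$ is fixed by $U_i$. This allows us to chain the two inequalities, and property~(T) follows without any geometry (Proposition~\ref{prop:T}).

\item The group $E$ visibly maps onto $H\times D$, so no question of developability arises. We define directly a CAT($-1$) complex $X$ of triangles with angles $\pi/3,\pi/4,\pi/4$, on which $E$ acts faithfully, properly, cocompactly and without preserving types (Proposition~\ref{prop:X}). By the \v{S}varc--Milnor lemma \cite[I.8.19]{BH}, the group $E$ is quasi-isometric to $X$, hence hyperbolic.

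\item Unfolding geodesics shows that $X$ is a thick Fuchsian building (Proposition~\ref{prop:B}). In particular $X$ is unbounded, so $E$ is infinite. The last sentence of the theorem is, as in \cite{Cap}, an instance of Xie's result that every quasi-isometry between Fuchsian buildings with cocompact lattices is at bounded distance from an isomorphism. Theorem~\ref{thm:main} follows.
\end{itemize}

The main outside ingredient is the textbook \textbf{Link Condition} \cite[II.5.4--5.6]{BH}: a simply connected complex of hyperbolic triangles of finitely many shapes is CAT($-1$) if every injective loop in every vertex link has length at least $2\pi$.

The two polygons and the building are those of \cite{Cap}, where the quadrangle is traced to Payne \cite{Payne} and the choice of the $U_i$ to Essert \cite{Essert}. That property~(T) follows from a quadratic inequality for an averaging operator is a well-known principle, which underlies the spectral criteria above; see Ozawa \cite{Ozawa}. What is specific to this note is the direct derivation of such an inequality from the commutation relations. Proposition~\ref{prop:B} is a special case of Tits' theorem. Its proof uses the familiar billiard picture of geodesics; for earlier metric recognition of buildings, see \cite{BaBr, Brown, CL}.

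\section{Nine reflections and a projective plane}

The group $D$ is dihedral of order $146$. We have $s_i=tr^{\sigma_i}$, where
$$(\sigma_1,\dots,\sigma_9)=(0,1,17,39,41,44,48,54,62).$$
The involutions $s_i$ generate $D$, since $s_1=t$ and $s_1s_2=r$.

\begin{prop}\label{prop:D}
\begin{enumerate}[(i)]
\item The Cayley graph of $(D,\{s_1,\dots,s_9\})$ is the incidence graph of a projective plane of order $8$.
\item In every unitary representation of $D$, the self-adjoint operator $A=\frac19\sum_i s_i$ satisfies $4A\leq 1+3A^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Modulo $73$ and up to sign, the differences $\sigma_j-\sigma_i$ with $i<j$ are
\begin{gather*}
1,17,34,32,29,25,19,11;\quad 16,35,33,30,26,20,12;\quad 22,24,27,31,36,28;\\
2,5,9,15,23;\quad 3,7,13,21;\quad 4,10,18;\quad 6,14;\quad 8.
\end{gather*}
Each of $1,\dots,36$ occurs once. As $s_is_j=r^{\sigma_j-\sigma_i}$, every non-trivial rotation equals $s_is_j$ for exactly one pair $(i,j)$.

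The Cayley graph is $9$-regular and bipartite, with parts $\langle r\rangle$ and $t\langle r\rangle$. The count says that two distinct vertices in the same part have exactly one common neighbour, which gives (i).

It also says that $81A^2=8+\sum_{k=0}^{72}r^k$. The last sum is $73$ times a projection, so the spectrum of $A$ lies in $\{\pm1,\pm\sqrt8/9\}$. Since $\sqrt8/9<1/3$, we obtain $(1-A)(1-3A)\geq0$, which is (ii).
\end{proof}

\section{Nine cyclic subgroups and a generalized quadrangle}

In $H$ the element $z$ is central and $z^7=[x^7,y]=1$, so $|H|\leq 7^3$. Therefore $H$ is the Heisenberg group $\mathbf F_7^2\times\mathbf F_7$, with product
$$(v,k)(v',k')=\big(v+v',\,k+k'+\tfrac12\det(v,v')\big)$$
and generators $x=((1,0),0)$, $y=((0,1),0)$ and $z=(0,1)$. The elements $u_i$ are $z$, $x$ and $x^ayz^{3a}=((a,1),0)$ for $a\in\mathbf F_7$. Hence the $U_i$ are the centre $\{0\}\times\mathbf F_7$ and the eight subgroups $L\times\{0\}$, where $L$ is a one-dimensional subspace of $\mathbf F_7^2$. They intersect pairwise trivially, and their union is
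$$\Omega=\{(v,k)\mid v=0\text{ or }k=0\}.$$
In a unitary representation of $H$, we denote by $P$ and $P_i$ the averages over $H$ and $U_i$. These are the orthogonal projections onto the respective fixed spaces.

\begin{prop}\label{prop:H}
\begin{enumerate}[(i)]
\item The elements of $H$ and the cosets $hU_i$ are the points and lines of a generalized quadrangle.
\item Let $\eta_1,\dots,\eta_9$ be vectors in a unitary representation of $H$, with $\eta_i$ fixed by $U_i$, and let $\eta=\sum_i\eta_i$. If $P\eta=0$, then $\|\eta\|^2\leq2\sum_i\|\eta_i\|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that \emph{every coset $hU_i\neq U_i$ meets $\Omega$ exactly once}. This is clear if $U_i$ is the centre. If $U_i=L\times\{0\}$ and $h=(v,k)$, then
$$hU_i=\big\{\big(v+l,\,k+\tfrac12\det(v,l)\big)\mid l\in L\big\}.$$
If $v\in L$, the first coordinate vanishes for exactly one $l$, and the second is constantly $k\neq0$. If $v\notin L$, the first coordinate never vanishes, and the second vanishes for exactly one $l$. This proves the claim.

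Two points lie on at most one line, since the $U_i$ intersect trivially. The claim says that a line not through the point $1$ contains exactly one point collinear with $1$. By translation the same holds for every point, and this is the quadrangle axiom. Hence (i).

Now fix $i$. Of the $63$ pairs $(j,u)$ with $u\in U_j$, there are $7+8=15$ with $u\in U_i$ and, by the claim, one with $u$ in each of the $48$ other left cosets of $U_i$. Therefore $7\sum_jP_j\eta_i=14\eta_i+49P\eta_i$. Summing over $i$ gives $\sum_jP_j\eta=2\eta$, so $\sum_j\|P_j\eta\|^2=2\|\eta\|^2$. By the Cauchy--Schwarz inequality,
$$\|\eta\|^2=\sum_j\langle\eta_j,P_j\eta\rangle\leq\Big(\sum_j\|\eta_j\|^2\Big)^{1/2}\sqrt2\,\|\eta\|,$$
which gives (ii).
\end{proof}

\section{A quadratic inequality and property (T)}

\begin{prop}\label{prop:T}
In every unitary representation of $E$, the self-adjoint operator $T=PAP$ satisfies $(1-T)(5-7T)\geq0$. Consequently $E$ has property~(T).
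\end{prop}

\begin{proof}
Since $T$ preserves the space of $H$-fixed vectors and vanishes on its orthogonal complement, it suffices to test the inequality on an $H$-fixed vector $\xi$. As $s_i$ commutes with $U_i$, the vector $\eta_i=s_i\xi-T\xi$ is fixed by $U_i$. The sum $\eta=9(A\xi-T\xi)$ of these vectors satisfies $P\eta=0$, because $T\xi=PA\xi$. For the same reason $\langle A\xi,T\xi\rangle=\|T\xi\|^2$, so that
$$\|\eta\|^2=81\big(\|A\xi\|^2-\|T\xi\|^2\big),\qquad \sum_i\|\eta_i\|^2=9\big(\|\xi\|^2-\|T\xi\|^2\big).$$
Proposition~\ref{prop:H}(ii) thus reads $9\|A\xi\|^2\leq2\|\xi\|^2+7\|T\xi\|^2$. Together with Proposition~\ref{prop:D}(ii), this gives
$$12\langle T\xi,\xi\rangle=12\langle A\xi,\xi\rangle\leq3\|\xi\|^2+9\|A\xi\|^2\leq5\|\xi\|^2+7\|T\xi\|^2,$$
which is the required inequality.

Suppose now that a unit vector $\xi$ satisfies $\|g\xi-\xi\|^2<4/7$, that is $\operatorname{Re}\langle g\xi,\xi\rangle>5/7$, for all $g$ in the finite set $Q=\bigcup_iHs_iH$. As $T$ is an average of elements of $Q$, we have $\|T\|\leq1$ and $\langle T\xi,\xi\rangle>5/7$. By the inequality, $T$ has no spectrum in $(5/7,1)$. Hence $1$ is an isolated point of the spectrum, and so $T\zeta=\zeta$ for some unit vector $\zeta$. This vector is fixed by $H$, and $\langle A\zeta,\zeta\rangle=1$ forces $s_i\zeta=\zeta$ for all $i$. Thus $\zeta$ is fixed by $E$.
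\end{proof}

\section{Cosets, geodesics and the building}

The natural map $H*D\to H\times D$ factors through $E$. Hence $H$, $D$ and $C_i=U_i\times\langle s_i\rangle$ embed in $E$, and $C_i\cap H=U_i$. Define a triangle complex $X$ as follows, with $g$ ranging over $E$ and $i$ over $1,\dots,9$.
\begin{itemize}
\item The vertices are the cosets $gD$ and $gH$.
\item Each element $g$ is an edge joining $gD$ and $gH$. Each coset $gC_i$ is an edge joining $gH$ and $gs_iH$; this is well defined since $C_iH=H\cup s_iH$.
\item Each coset $\{g,gs_i\}$ is a triangle, with sides $g$, $gs_i$ and $gC_i$.
\end{itemize}
Let $\chi\colon E\to\{\pm1\}$ be the homomorphism that sends $t$ to $-1$ and the other generators to $1$. Give the vertex $gD$ the \textbf{type} $0$ and the vertex $gH$ the type $\chi(g)$. Every triangle then has one vertex of each type. We make it a copy of the triangle $\Delta\subset\mathbf H^2$ whose vertices $0,+1,-1$ have angles $\pi/3,\pi/4,\pi/4$.

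\begin{prop}\label{prop:X}
The link of a vertex of $X$ is a projective plane if its type is $0$, and a generalized quadrangle otherwise. The complex $X$ is CAT($-1$). The action of $E$ by left multiplication is isometric, faithful, proper and cocompact, and does not preserve types.
\end{prop}

\begin{proof}
An element $g$ multiplies types by $\chi(g)$. So $t$ does not preserve types, and the action is isometric because $\Delta$ is isosceles. It is faithful because the edge $1$ has trivial stabilizer. It is proper and cocompact because there are finitely many orbits of cells, all with finite stabilizers.

The edges at the vertex $D$ are the elements $g\in D$, and the triangles there are the pairs $\{g,gs_i\}\subset D$. So its link is the graph of Proposition~\ref{prop:D}(i). The edges at the vertex $H$ are the $h$ and the $hC_i$ with $h\in H$, and $hC_i$ corresponds to the line $hC_i\cap H=hU_i$. There is one triangle $\{h,hs_i\}$ at that vertex for each pair $(h,i)$, and it joins $h$ to $hU_i$ in the link. So the link is the incidence graph of the quadrangle of Proposition~\ref{prop:H}(i). These graphs have girth $6$ and $8$, so injective loops in links have length at least $2\pi$.

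By the Link Condition, it remains to see that $X$ is simply connected. Let $\mathcal G$ be the subgraph formed by the edges $g\in E$. The kernel $N$ of $H*D\to E$ meets $H$ and $D$ trivially, so it acts freely on the Bass--Serre tree of $H*D$, and the quotient is $\mathcal G$. Thus $\mathcal G$ is connected and $\pi_1(\mathcal G)\cong N$. Every other edge of $X$ can be pushed into $\mathcal G$ across a triangle, so $\pi_1(\mathcal G)\to\pi_1(X)$ is onto. Now $N$ is generated by the conjugates of the elements $u_is_iu_i^{-1}s_i$. Up to free homotopy, these are represented by the translates of the loops with successive edges $1,u_i,u_is_i,s_i$. Such a loop bounds the union of the triangles $\{1,s_i\}$ and $\{u_i,u_is_i\}$, which share the side $C_i$. Hence $\pi_1(X)$ is trivial.
\end{proof}

Let $S$ be the set of reflections in the sides of $\Delta$, let $W=\langle S\rangle$, and let $\ell$ be the word length on $W$. The \textbf{tiles} $w\Delta$, $w\in W$, tessellate $\mathbf H^2$. Let $\varphi\colon X\to\Delta$ and $\psi\colon\mathbf H^2\to\Delta$ be the folding maps, which are type-preserving isometries on each triangle and on each tile. An edge has type $\tau\in S$ if it folds onto the side fixed by $\tau$.

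\begin{prop}\label{prop:B}
The complex $X$ is a thick Fuchsian building of type $(3,4,4)$.
\end{prop}

\begin{proof}
An edge lies in $9$ or $7$ triangles, according to its type, and the vertex links are connected. By the description of buildings in terms of a Weyl distance \cite[Chapter~5]{AB}, it suffices to define $\delta(c,d)\in W$ for all triangles $c,d$ so that the following hold for each $c$ and each $\tau\in S$.
\begin{enumerate}[(a)]
\item For each edge $e$ of type $\tau$ there is $w\in W$ with $\ell(w\tau)>\ell(w)$ such that $\delta(c,\cdot)$ equals $w$ on one triangle containing $e$, and $w\tau$ on all the others.
\item $\delta(c,d)=1$ if and only if $d=c$; and $\delta(c,d)=\tau$ if and only if $c$ and $d$ are distinct and share their edge of type $\tau$.
\end{enumerate}

Fix a point $o$ in the interior of $c$. Let $\rho\colon X\to\mathbf H^2$ be the map that agrees with $\varphi$ on $c$ and sends each geodesic issuing from $o$ isometrically to a geodesic. It preserves distances from $o$ and angles at $o$, so it is $1$-Lipschitz by the CAT($-1$) inequality.

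We claim that $\psi\rho=\varphi$. Let $\gamma$ be a geodesic from $o$. The equality holds along $\gamma$ near $o$, and is a closed condition. So assume that it holds up to an interior point $p$ of $\gamma$; we must extend it beyond $p$. Say $\gamma$ reaches $p$ within the triangle $d$ and leaves within $d'$, while $\rho\gamma$ reaches $\rho(p)$ within the tile $w\Delta$. A small disc $B$ centred at $\rho(p)$ has a length-preserving embedding $f\colon B\to X$ with $\varphi f=\psi$, which maps $B\cap w\Delta$ into $d$, and whose image contains a neighbourhood of $p$ in $d'$. This is clear if $p$ is not a vertex. At a vertex it holds because any two edges of the incidence graph of a generalized $m$-gon lie on a $2m$-cycle. Near $p$, the path $f^{-1}\gamma$ is a shortest path in $B$. It agrees with $\rho\gamma$ just before $p$, since both lie in $w\Delta$ and have the same image under $\psi$. Geodesics of $\mathbf H^2$ do not branch, so the two also agree just after $p$, where we get $\psi\rho\gamma=\psi f^{-1}\gamma=\varphi\gamma$. This proves the claim.

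By the claim and by continuity, $\rho$ maps the interior of a triangle $d$ into the interior of a single tile, and so maps $d$ isometrically onto that tile. Define $\delta(c,d)$ by $\rho(d)=\delta(c,d)\Delta$.

(a) Let $w\Delta$ and $w\tau\Delta$ be the tiles containing $\rho(e)$, the first being on the same side as $\Delta$ of the wall between them. This means that $\ell(w\tau)>\ell(w)$. Let $p$ be the midpoint of $e$. The segment $\rho([o,p])$ reaches the wall transversally through $w\Delta$, so $[o,p]$ reaches $e$ transversally through a triangle $d$ with $\delta(c,d)=w$. Prolong $[o,p]$ straight into any other triangle $d'$ containing $e$. The result is a local geodesic, hence a geodesic, and its image crosses the wall. So $\delta(c,d')=w\tau$.

(b) The ``if'' parts follow from $\rho(c)=\Delta$ and (a). Conversely, let $p$ be an interior point of $d$. If $\delta(c,d)=1$, the segment $\rho([o,p])$ meets no edge of the tessellation. If $\delta(c,d)=\tau$, then, as $\Delta\cup\tau\Delta$ is convex, it meets the edges in a single point, interior to an edge of type $\tau$. Since $\psi\rho=\varphi$, the same is true of $[o,p]$ in $X$, and (b) follows.
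\end{proof}

\section{By-products of the argument}

\begin{rmk}
The proof of Proposition~\ref{prop:T} shows that $(Q,2/\sqrt7)$ is a Kazhdan pair for $E$. Moreover, we never used which $U_i$ is matched with which $s_i$. The proof therefore covers all $9!$ matchings, a freedom already noted in \cite{Cap}.
\end{rmk}

\begin{rmk}
The kernel of $E\to H\times D$ is a torsion-free subgroup of index $343\cdot146=50078$. Indeed, an element of finite order fixes a point of $X$ by \cite[II.2.8]{BH}. It is therefore conjugate into $H$, $D$ or some $C_i$, and each of these groups embeds in $H\times D$.
\end{rmk}

\end{document}
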